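\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\fuj}{\mathscr{C}}
\newcommand{\locC}{\mathcal{C}}
\newcommand{\locL}{\mathcal{L}}
\newcommand{\locT}{\mathcal{T}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\sigmat}{\tilde{\sigma}}
\newcommand{\Sb}{\overline{S}}
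\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Torus Actions and the Support Theorem]{Torus Actions and the Support Theorem for Lagrangian Fibrations over Singular Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the support theorem for Lagrangian fibrations of holomorphic symplectic spaces over an arbitrary normal base. This removes the smoothness assumption from a theorem of de Cataldo, Kim, and Schnell. The total space only has to be bimeromorphic to a K\"ahler manifold, locally over the base. We show that the family of groups used in their proof exists only when the base is smooth. We replace it by the action of a compact real torus near each fiber, which also gives a freeness theorem on the level of complexes. In the K\"ahler case, we prove a converse to the support theorem in terms of characteristic varieties.
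\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a compact regular fiber of an integrable system, the periods of the symplectic form define action variables, and their flows combine into the action of a compact torus. For a holomorphic Lagrangian fibration $f\colon X\to B$, some of this symmetry survives at the singular fibers. Ng\^o \cite{Ngo} discovered that such symmetries control the decomposition theorem.

De Cataldo, Kim, and Schnell \cite{dCKS} recently treated all Lagrangian fibrations with $X$ K\"ahler and $B$ smooth. They construct a smooth family of groups acting on $X$, prove a freeness theorem for the cohomology of the fibers, and deduce a support theorem. The smoothness of $B$ is a real restriction, even when $X$ is smooth. For instance, let $A$ be an elliptic curve and $a\in A$ a point of order two. The involution $(z_1,z_2,z_3)\mapsto(-z_1,-z_2,z_3+a)$ acts freely on $T^*(A^3)$, and the quotient has a Lagrangian fibration over $(\CC^2/{\pm1})\times\CC$.

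One is led to ask whether the support theorem holds with no assumption on the base. We prove that it does (Theorem~\ref{thm:C}). The family of groups is not available in this generality (Theorem~\ref{thm:A}), but the action variables are (Theorem~\ref{thm:B}).

Throughout, $(X,\sigma)$ is a connected holomorphic symplectic space of dimension $2n$, in the sense of Beauville \cite{Bea}. A \emph{Lagrangian fibration} is a proper map $f\colon X\to B$ with connected fibers, onto a normal space of dimension $n$, whose general fiber is Lagrangian. We say that $f$ is \emph{locally of class $\fuj$} if $B$ is covered by open sets $U$ such that $X_U=f^{-1}(U)$ has a resolution of singularities that is a K\"ahler manifold. This holds if $X$ is K\"ahler. By Chow's lemma it also holds if $f$ is algebraic, whether or not it is projective. Cohomology has rational coefficients unless we say otherwise.

\begin{introtheorem}\label{thm:A}
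Let $f\colon X\to B$ be a Lagrangian fibration.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $B$ is smooth, and that all fibers have dimension $n$ and meet $X_\reg$. Then a smooth family of $n$-dimensional commutative Lie groups acts on $X$ over $B$, faithfully on each scheme-theoretic fiber.
\item Conversely, if $f$ is locally of class $\fuj$ and such a family exists, then $B$ is smooth.
\end{enumerate}
\end{introtheorem}

This is proved in Chapter~\ref{sec:groups}. Part (a) has no K\"ahler hypothesis, and the condition on the fibers is automatic when $f$ is locally of class $\fuj$. For K\"ahler $X$, the family is the family of neutral components in \cite[Thm.~A]{dCKS}. We do not claim a meromorphic structure on it in general.

Suppose now that $f$ is locally of class $\fuj$. The cohomology of a fiber $X_b$ then has a mixed Hodge structure, and we define a compact complex torus $T_b$, up to isogeny, by
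\[
H^1(T_b)=\gr_1^W H^1(X_b)=H^1(X_b)/W_0.
\]
For $X$ K\"ahler and $B$ smooth, it is isogenous to the torus of the same name in \cite{dCKS}; see Remark~\ref{rmk:compare}. We call a perverse sheaf $M$ on $X$ \emph{admissible} if $M=\IC_{\Sb}(L)$, where $S$ is a symplectic leaf of $X$ and $L$ is a local system on $S$ with finite monodromy. The main example is $\IC_X$.

\begin{introtheorem}[\textbf{The Freeness Theorem}]\label{thm:B}
Let $f$ be locally of class $\fuj$, let $b\in B$, and set $r=\dim T_b$. There are arbitrarily small neighborhoods $U$ of $b$ with $H^1(X_U)=H^1(X_b)$ and with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The torus $K=(\RR/\ZZ)^{2r}$ acts on $X_U$ by symplectic automorphisms over $U$. The action induces a homeomorphism $(K\times Y)/\Gamma\cong X_U$, for a finite subgroup $\Gamma\subseteq K$ and a closed $\Gamma$-stable subset $Y\subseteq X_U$.
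\item Let $M$ be admissible or $M=\QQ_X$, and choose a linear section of $H^1(X_b)\to H^1(T_b)$. Then $\derR f_*M|_U$ has a direct summand $E'$ for which cup product is an isomorphism
\[
\bigoplus_{k=0}^{2r}H^k(T_b)\otimes E'[-k]\longrightarrow \derR f_*M|_U.
\]
\end{enumerate}
\end{introtheorem}

This is proved in Chapter~\ref{sec:free}. On the stalk at $b$, part (b) says that $H^*(X_b)$ is free over $H^*(T_b)$, as in \cite[Thm.~B]{dCKS}.

For admissible $M$, each perverse cohomology sheaf of $\derR f_*M$ is a direct sum of intersection complexes. The irreducible subvarieties that carry these summands are called the \emph{supports}. Our main result describes them.

\begin{introtheorem}[\textbf{The Support Theorem}]\label{thm:C}
Let $f\colon X\to B$ be a Lagrangian fibration that is locally of class $\fuj$, over any normal base, and let $M$ be admissible. If $Z$ is a support of $\derR f_*M$, then $\dim T_b=\dim Z$ for general $b\in Z$. The part of $\pH^j(\derR f_*M)$ with strict support $Z$ is
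\[
\IC_Z\Bigl(\locC_Z\otimes\bigwedge\nolimits^{j+\dim Z}\locT_Z\Bigr),
\]
where the local system $\locT_Z$ has stalks $H^1(T_b)$, and $\locC_Z$ has finite monodromy.
\end{introtheorem}

The precise version is Theorem~\ref{thm:support}. The case where $B$ is smooth, $X$ is K\"ahler, and $M=\IC_X$ is \cite[Thm.~C]{dCKS}. The one remaining hypothesis on $f$ cannot be omitted, by Example~\ref{ex:counter}.

The equality $\dim T_b=\dim Z$ does not force $Z$ to be a support, as an irreducible nodal fiber of an elliptic surface shows. Our last result says what it is equivalent to. Since the statement is local, we take $B$ to be a closed subspace of a complex manifold, in which conormal and characteristic varieties are formed.

\begin{introtheorem}\label{thm:D}
Suppose that $X$ is K\"ahler, and let $Z\subseteq B$ be an irreducible closed analytic subset. Then $\dim T_b=\dim Z$ for general $b\in Z$ if and only if the conormal variety of $Z$ is a component of the characteristic variety of $\derR f_*\IC_{\Sb}$ for some leaf $S$.
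\end{introtheorem}

This follows from Theorem~\ref{thm:char}, which computes the union of these characteristic varieties. When $X$ is smooth there is only one leaf, and we obtain the characteristic variety of $\derR f_*\QQ_X$ exactly. An upper bound for it was given in \cite[\S6.1]{dCKS}.

\subsection{Earlier work on the support theorem}
Ng\^o's theorem \cite{Ngo} assumes the action of a smooth group scheme. It was refined by de Cataldo, Rapagnetta, and Sacc\`a \cite{dCRS}, and extended to intersection complexes by Maulik and Shen \cite{MS}. Mauri and Migliorini \cite{MM} gave the form it takes for singular Lagrangian fibrations with such an action. For the constructions of the group scheme that preceded \cite{dCKS}, see \S1.1 of that paper. The approach to supports through characteristic varieties is due to Migliorini and Shende \cite{MiS}.

For projective Lagrangian fibrations of compact hyperk\"ahler manifolds, a proof that the base is projective space has been announced in \cite{OAI}; see also \cite{Liu,Kim}. In that case the smoothness assumption in \cite{dCKS} would be automatic. Whenever $B$ is known to have quotient singularities, one can also apply \cite{dCKS} over a smooth chart. Our argument uses no information about the singularities of $B$.

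\subsection{Outline of the proof}
In Chapter~\ref{sec:flows}, we take a class $\beta$ of degree $2n-1$ on a resolution of $X_U$ and push $\sigma\wedge\beta$ forward to the base. The resulting current is closed and of type $(1,0)$, hence holomorphic. For integral $\beta$, its Hamiltonian flow is periodic. This is a version of Mineur's formula for action variables. Torus actions near singularities of real-analytic integrable systems were constructed by Zung \cite{Zung1,Zung2}, and we owe to his work the idea of extending action variables across singular fibers. Chapter~\ref{sec:groups} proves Theorem~\ref{thm:A} and is not used later.

In Chapter~\ref{sec:free}, we show that the periodic orbits detect exactly $\gr_1^WH^1(X_b)$. Cup product and integration along the orbits then satisfy Clifford relations on $\derR f_*M|_U$, and these imply freeness. The same relations appear on the cohomology of a single fiber in \cite[\S4.6]{dCKS}. Here they hold for the complex itself, so they are automatically compatible with perverse cohomology and with strict supports.

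In Chapter~\ref{sec:support}, we contract $\sigma$ with tangent vectors to $Z$ to get $\dim T_b\geq\dim Z$, and conclude by Ng\^o's count of degrees. Chapter~\ref{sec:char} proves Theorem~\ref{thm:D}, using the lowest piece of the Hodge filtration.

\section{Flows and action variables}\label{sec:flows}

\subsection{Leaves and vertical vector fields}
The space $X$ has rational singularities and $\omega_X\cong\shO_X$ \cite{Bea,Nam}. Every holomorphic form on $X_\reg$ therefore extends to any resolution $\mu\colon\Xt\to X$ \cite{KeS}. We write $\sigmat$ for the extension of $\sigma$, and $\ft=f\circ\mu$. The exponential sequence gives $R^1\mu_*\ZZ=0$, and so by proper base change
\begin{equation}\label{eq:H1}
H^1(X_b)\cong H^1(\Xt_b).
\end{equation}

We use Kaledin's structure theorem \cite{Kal}; for the analytic version, see \cite[Appendix]{KaS} and \cite[\S7.1]{dCKS}. The iterated singular loci of $X$ define a Whitney stratification. Its connected strata $(S,\sigma_S)$ are symplectic manifolds, and they are the \emph{leaves} of the Poisson structure. The form $\sigma_S$ extends to any resolution of $\Sb$. Near a point of $S$, the Poisson space $X$ is the product of an open subset of $S$ and a symplectic space, the transversal slice.

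A \emph{vertical vector field} is a section of the sheaf $\shT_{X/B}$ of $\shO_B$-linear derivations of $\shO_X$. As $f$ is proper, the flow of a vertical vector field on $X_U$ exists for all complex times \cite[\S\S2.1, 7.2]{dCKS}. It preserves the fibers and the leaves. For a holomorphic function $h$ on $U$, define $\xi_h$ by $\xi_h\contr\sigma=f^*dh$. This field is vertical because the general fiber is Lagrangian.

At a point $x$ of a leaf $S$, the vectors $\xi_h(x)$ span an isotropic subspace of $T_xS$ whose dimension is the rank of $f|_S$. Hence
\begin{equation}\label{eq:rank}
\dim f(\Sb)\leq\tfrac12\dim S.
\end{equation}
In particular, $X_\sing$ does not dominate $B$. Over a dense Zariski-open subset $B^\circ\subseteq B_\reg$, the map $f$ is therefore a submersion. Its fibers $X_t$ are compact complex tori with Lie algebra $T_t^*B$. Vertical vector fields are translation invariant on these tori, so any two of them commute.

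\subsection{Isotropy of the fibers}
The argument for the next lemma is Matsushita's \cite{Mat}; for singular $X$, see \cite{Schwald} and \cite[\S7.1]{dCKS}. We repeat it under our hypothesis.

\begin{lemma}\label{lem:isotropy}
Let $\mu\colon\Xt\to X_U$ be a K\"ahler resolution and let $b\in U$.
\begin{enumerate}[label=(\alph*)]
\item The form $\sigmat$ vanishes on every compact K\"ahler manifold mapping to $\Xt_b$.
\item For every leaf $S$, the form $\sigma_S$ vanishes on the regular part of $X_b\cap S$. Thus $\dim(X_b\cap S)\leq\frac12\dim S$.
\end{enumerate}
Consequently, every component of $X_b$ has dimension $n$ and meets $X_\reg$, and $f$ is open over $U$.
\end{lemma}

\begin{proof}
We have $\derR\mu_*\shO_{\Xt}\cong\derR\mu_*\omega_{\Xt}$. For a proper surjection from a connected K\"ahler manifold, the higher direct images of the canonical bundle are torsion-free \cite{Tak}. So $R^2\ft_*\shO_{\Xt}$ is torsion-free. The conjugate of $\sigmat$ defines a section of this sheaf that vanishes generically, hence everywhere. On a compact K\"ahler manifold mapping to $\Xt_b$, it therefore pulls back to a $\bar\partial$-exact antiholomorphic form, which must be zero. This proves (a).

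The same reasoning applies to a projective resolution of a transversal slice, where the second direct image of $\shO$ is zero. It shows that the symplectic form of the slice vanishes on all subvarieties of the fibers of that resolution. Hence $\sigmat$ and $\sigma_S$ have the same pullback to any manifold mapping to $\mu^{-1}(S)$; compare \cite[Lem.~2.9]{Kal}. Indeed, this is now clear for a product resolution, and any two resolutions are dominated by a third.

Every component of $X_b\cap\Sb$ is the image of a compact K\"ahler manifold mapping to $\Xt_b$, so (b) follows from (a). For the last assertion, note that all components of $X_b$ have dimension at least $n$, and that an equidimensional map onto a normal space is open.
\end{proof}

\subsection{Constructing the torus action}\label{subs:action}
Assume that $f$ is locally of class $\fuj$, and fix $b\in B$. Choose a connected neighborhood $U$ of $b$ with $H^1(X_U,\ZZ)=H^1(X_b,\ZZ)$, over which there is a resolution $\mu\colon\Xt\to X_U$ with a K\"ahler form $\omega$. By constructibility, $U$ can be taken arbitrarily small. Let $U^\circ\subseteq U\cap B^\circ$ be a dense Zariski-open subset over which $\ft$ is smooth. It is connected because $U$ is normal.

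For $t\in U^\circ$, let $\Lambda$ be the image of
\[
H^{2n-1}(\Xt,\ZZ)\to H^{2n-1}(\Xt_t,\ZZ)\cong H_1(\Xt_t,\ZZ)\to H_1(X_t,\ZZ).
\]
Its elements are invariant under monodromy. We regard them as flat sections $t\mapsto\gamma_t$ over $U^\circ$, so that $\Lambda$ does not depend on $t$.

\begin{proposition}\label{prop:action}
For each $\gamma\in\Lambda_\RR$, there are a closed holomorphic $1$-form $\lambda_\gamma$ on $U_\reg$ and a vertical vector field $\xi_\gamma$ on $X_U$ with $\xi_\gamma\contr\sigma=f^*\lambda_\gamma$, such that $\xi_\gamma|_{X_t}$ is the invariant vector field corresponding to $\gamma_t\in H_1(X_t,\RR)$. The time-one flows of the fields $\xi_\gamma$ define an action of $\Lambda_\RR/\Lambda$ on $X_U$ by symplectic automorphisms over $U$.
\end{proposition}

\begin{proof}
Let $\beta$ be a smooth closed $(2n-1)$-form on $\Xt$ whose class maps to $\gamma$. Since $\ft$ is proper,
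\[
\lambda=\ft_*(\sigmat\wedge\beta)
\]
is a closed current of degree $1$ on $U_\reg$. If $t_1,\dots,t_n$ are local coordinates there, then
\[
\sigmat\wedge\ft^*(dt_1\wedge\dots\wedge dt_n)=0,
\]
because $\sigmat$ vanishes on the general fiber. Thus $\lambda$ annihilates test forms of type $(n,n-1)$, which means that it has type $(1,0)$. A closed current of type $(1,0)$ is a closed holomorphic $1$-form.

Over $U^\circ$, the current is given by integration along the fibers. A vector $v\in T_tB$ defines a holomorphic $1$-form $v\contr\sigma$ on $X_t$. Using $\sigmat|_{\Xt_t}=0$, we find
\[
\lambda(v)=\pm\int_{\Xt_t}\mu^*(v\contr\sigma)\wedge\beta=\pm\int_{\gamma_t}v\contr\sigma=\pm\sigma(u_t,v).
\]
Here $u_t$ is the invariant vector field corresponding to $\gamma_t$, and the signs are universal. Put $\lambda_\gamma=\pm\lambda$ accordingly.

The equation $\xi_\gamma\contr\sigma=f^*\lambda_\gamma$ defines a vector field on $X_\reg\cap f^{-1}(U_\reg)$ that restricts to $u_t$ on $X_t$. The complement of this set has codimension at least two by Lemma~\ref{lem:isotropy}. As $X$ is normal, $\xi_\gamma$ extends to a vertical vector field on $X_U$. Its flow is symplectic because $\lambda_\gamma$ is closed.

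The fields $\xi_\gamma$ commute and depend linearly on $\gamma$. For $\gamma\in\Lambda$, the time-one flow is the identity over $U^\circ$, hence everywhere.
\end{proof}

\section{Families of groups}\label{sec:groups}

This chapter contains the proof of Theorem~\ref{thm:A}. Both parts use the following observation.

\begin{lemma}\label{lem:lie}
Let $\mathscr E$ be locally free of rank $n$ on $B$, and let $\mathscr E\to f_*\shT_{X/B}$ be a morphism. Suppose that, for every $b$, nonzero elements of the fiber of $\mathscr E$ at $b$ induce nonzero derivations of $\shO_{X_b}$. Then the morphism is an isomorphism.
\end{lemma}

\begin{proof}
The target is coherent and torsion-free of rank $n$, so it is locally free outside a set of codimension two. There the morphism is injective on fibers, hence an isomorphism. Since $B$ is normal, the composition $\mathscr E\to f_*\shT_{X/B}\hookrightarrow(f_*\shT_{X/B})^{**}$ is an isomorphism.
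\end{proof}

\subsection{Constructing the family}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
The map $f$ is flat, since $X$ is Cohen--Macaulay. The flows of the commuting fields $\xi_h$ give an action $T^*B\times_BX\to X$, as in \cite[\S2.1]{dCKS}.

By the argument in \cite[\S2.2]{dCKS}, a nonzero covector at $b$ induces a nonzero derivation of $\shO_{X_b}$. We recall why. Write $f=(f_1,\dots,f_n)$ in coordinates centered at $b$, with the covector equal to $dt_1$. If the derivation is zero, then $df_1\in(f_1,\dots,f_n)\Omega^1_X$ near a point $x\in X_b\cap X_\reg$. As $\dim X_b=n$, there is a disk through $x$ on which $f_2,\dots,f_n$ vanish and $f_1$ is nonconstant. On this disk $f_1$ divides its derivative and has a zero, which is impossible. Lemma~\ref{lem:lie} now gives
\begin{equation}\label{eq:vertical}
\Omega_B^1\cong f_*\shT_{X/B}.
\end{equation}

The graph of the action defines a map from $T^*B$ to the relative Douady space of $X\times_BX$, which exists without any K\"ahler hypothesis \cite{Pou}. Let $N\subseteq T^*B$ be the preimage of the identity section. It is the closed subspace representing the covectors that act trivially. We claim that $N\to B$ is a local isomorphism.

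Fix $(b,\beta)\in N$. The fiber $N_b$ has zero tangent space, by the statement about derivations. So the local ring of $N$ at this point is $\shO_{B,b}/I$ for some ideal $I$. Let $\mm$ be the maximal ideal of $b$, and let $B_k\subseteq B$ and $X_k\subseteq X$ be the subspaces defined by $\mm^{k+1}$. Extend $\beta$ to a $1$-form near $b$, and let $\varphi$ be its time-one flow. Then $\varphi^*-1$ is $\shO_B$-linear and vanishes on $\shO_{X_0}$. It is therefore nilpotent on each $\shO_{X_k}$, and $\log\varphi^*$ is a compatible system of $\shO_B$-linear derivations of these sheaves.

By the Artin--Rees lemma and the compactness of $X_b$, the natural maps
\[
\shT_{X/B}/\mm^{k+1}\shT_{X/B}\to\mathscr{H}\!om(\Omega^1_{X/B},\shO_{X_k})
\]
form an isomorphism of pro-systems. By Grauert's comparison theorem and \eqref{eq:vertical}, $\log\varphi^*$ thus comes from the completion of $\Omega^1_{B,b}$. For every $k$, we can therefore find a germ $\eta\in\Omega^1_{B,b}$ whose vector field induces $\log\varphi^*$ on $X_k$. We have $\eta(b)=0$, and the time-one flow of $\eta$ agrees with $\varphi$ on $X_k$. Hence $\beta-\eta$ is a section of $N$ over $B_k$ through $(b,\beta)$. This gives $I\subseteq\mm^{k+1}$ for all $k$, so $I=0$.

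Thus $N$ is a closed family of subgroups of $T^*B$, locally isomorphic to $B$. The quotient $T^*B/N$ is a Hausdorff complex manifold, smooth over $B$. It acts faithfully on each fiber by the definition of $N$.
\end{proof}

\subsection{Smoothness of the base}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
By Lemma~\ref{lem:lie}, the Lie algebra of the family is $f_*\shT_{X/B}$, so this sheaf is locally free. On $B_\reg$ it equals $\Omega^1_B$, by Lemma~\ref{lem:isotropy} and \eqref{eq:vertical}. The reflexive sheaf $\shT_B$ is therefore locally free.

Kebekus and Schnell \cite[\S1]{KeS} prove that a normal space with locally free tangent sheaf is smooth, provided that local holomorphic forms of top degree on its regular locus extend to a resolution. Let $\eta$ be such a form on $U_\reg$, with $U$ as in \S\ref{subs:action}. Its pullback to $X_U$ is defined outside codimension two, so it extends to a holomorphic form $\tilde\eta$ on $\Xt$. The volume $\int_{\Xt_t}\omega^n$ is a positive constant on $U^\circ$. Integrating the smooth form $\tilde\eta\wedge\overline{\tilde\eta}\wedge\omega^n$ along the fibers shows that $\eta$ is square integrable near every point of $U$. Hence it extends to a resolution of $U$.
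\end{proof}

\section{Torus actions and freeness}\label{sec:free}

In this chapter, $f$ is locally of class $\fuj$, and we keep the notation of \S\ref{subs:action}.

\subsection{Periodic orbits and the weight filtration}
The reduced fiber over $b$ is a compact space in Fujiki's class $\fuj$. By \cite{Del,Fuj}, $H^1(X_b)$ has a functorial mixed Hodge structure with weights $0$ and $1$. If $Y\to X_b$ is surjective, with $Y$ a possibly disconnected compact manifold of class $\fuj$, then $W_0$ is the kernel of $H^1(X_b)\to H^1(Y)$.

For $\gamma\in\Lambda$ and $x\in X_U$, the flow of $\xi_\gamma$ from time $0$ to time $1$ traces out a loop at $x$. Its homology class does not depend on $x$, because $X_U$ is connected. Evaluating classes in $H^1(X_U)=H^1(X_b)$ on this loop defines a pairing
\[
\langle-,-\rangle\colon H^1(X_b)\otimes\Lambda_\QQ\to\QQ.
\]

\begin{proposition}\label{prop:pairing}
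A class $\alpha\in H^1(X_b)$ pairs to zero with all of $\Lambda$ if and only if $\alpha\in W_0$.
\end{proposition}

\begin{proof}
Choose a holomorphic disk $c\colon\Delta\to U$ with $c(0)=b$ and $c(\Delta\setminus\{0\})\subseteq U^\circ$. Take the closure in $\Delta\times\Xt$ of the family of fibers over $\Delta\setminus\{0\}$. It is proper and flat over $\Delta$. Its central fiber gives an $n$-dimensional cycle $\sum m_iC_i$ in $\Xt_b$, with all $m_i>0$, that is homologous to $\Xt_t$ in $\Xt$. Because $f$ is open and $\mu$ is proper, the sets $\mu(C_i)$ cover $X_b$. Let $Y_i$ be a K\"ahler resolution of $C_i$. Then $H^1(T_b)$ is a Hodge substructure of $\bigoplus H^1(Y_i)$.

Suppose that $\gamma$ is the image of $\beta\in H^{2n-1}(\Xt,\RR)$. Computing with an orbit in $X_t$, we get
\begin{equation}\label{eq:pairing}
\pm\langle\alpha,\gamma\rangle=\int_{\Xt_t}\alpha\wedge\beta=\sum_im_i\int_{Y_i}\alpha\wedge\beta.
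\end{equation}
This is zero for $\alpha\in W_0$.

If $\alpha\notin W_0$, then its pullback to $Y_i$ is $\theta_i+\bar\theta_i$, for holomorphic $1$-forms $\theta_i$ that are not all zero. A Hodge substructure is stable under the Weil operator. So there is a class $\alpha'\in H^1(X_b,\RR)$ that pulls back to $\sqrt{-1}\,(\bar\theta_i-\theta_i)$ for every $i$. With $\beta=\alpha'\wedge\omega^{n-1}$, the right side of \eqref{eq:pairing} becomes
\[
2\sum_im_i\int_{Y_i}\sqrt{-1}\,\theta_i\wedge\bar\theta_i\wedge\omega^{n-1}>0.
\]
Thus $\alpha$ pairs nontrivially with $\Lambda_\RR$, and hence with $\Lambda$.
\end{proof}

\begin{remark}\label{rmk:compare}
Suppose that $B$ is smooth and $X$ is K\"ahler, and let $G_b^\circ$ be the group constructed in \cite{dCKS}. By \cite[\S\S4.7--4.8]{dCKS}, an orbit map induces a morphism of mixed Hodge structures $H^1(X_b)\to H^1(G_b^\circ)$, whose image is $H^1$ of the maximal compact quotient of $G_b^\circ$. The kernel contains $W_0$ for weight reasons. Our loops come from loops in $G_b^\circ$, so the kernel equals $W_0$ by the proposition. The maximal compact quotient is therefore isogenous to $T_b$.
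\end{remark}

\subsection{Splitting off a torus}
Part (a) of Theorem~\ref{thm:B} is now a case of the splitting theorem of Conner and Raymond \cite{CR}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
By Proposition~\ref{prop:pairing}, there are $\alpha_1,\dots,\alpha_{2r}\in H^1(X_U,\ZZ)$ and $\gamma_1,\dots,\gamma_{2r}\in\Lambda$ with $\langle\alpha_i,\gamma_j\rangle=m\delta_{ij}$ for some integer $m\geq1$. The $\gamma_j$ define an action of $K=(\RR/\ZZ)^{2r}$, and the $\alpha_i$ are represented by a continuous map $g\colon X_U\to K$.

The map $(k,x)\mapsto g(kx)-g(x)-mk$ is zero on first homology. It lifts to a continuous map $u\colon K\times X_U\to\RR^{2r}$ with $u(0,x)=0$. Uniqueness of lifts gives $u(k+l,x)=u(k,lx)+u(l,x)$. It follows that
\[
g'(x)=g(x)+\int_Ku(k,x)\,dk
\]
satisfies $g'(lx)=g'(x)+ml$. Take $Y=(g')^{-1}(0)$, and let $\Gamma$ be the $m$-torsion subgroup of $K$. Then $K\times Y\to X_U$ is the pullback of the covering $m\colon K\to K$ along $g'$.
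\end{proof}

\subsection{Proof of the Freeness Theorem}
Let $M$ be admissible or $M=\QQ_X$, and set $E=\derR f_*M|_U$. We compute in the graded ring $\bigoplus_k\Hom(E,E[k])$. Cup product turns the classes $\alpha\in H^1(X_U)$ into anticommuting elements of degree $1$.

\begin{lemma}\label{lem:clifford}
For each $\gamma\in\Lambda_\QQ$, there is a morphism $\iota_\gamma\colon E\to E[-1]$ such that
\[
\iota_\gamma\alpha+\alpha\iota_\gamma=\langle\alpha,\gamma\rangle\id_E\qquad\text{for all }\alpha\in H^1(X_U).
\]
\end{lemma}

\begin{proof}
We may replace $\gamma$ by a nonzero multiple, so assume $\gamma\in\Lambda$. The flow of $\xi_\gamma$ is then a holomorphic action $a\colon(\CC/\ZZ)\times X_U\to X_U$. Let $p$ be the second projection.

We need an isomorphism $a^*M\cong p^*M$ that is the identity on $\{0\}\times X_U$. This is clear for $\QQ_X$. For $M=\IC_{\Sb}(L)$, first multiply $\gamma$ by the order of the monodromy group of $L$. Then $L$ has trivial monodromy along the orbits, which gives $a^*L\cong p^*L$. This extends to the intersection complexes because $a$ and $p$ are smooth.

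Now restrict $a$ and $p$ to $(\RR/\ZZ)\times X_U$, and let $\varepsilon\in H^1(\RR/\ZZ)$ be the generator. Since $fa=fp$, pullback along $a$ is a morphism
\[
E\to\derR(fa)_*a^*M\cong\derR(fp)_*p^*M\cong E\oplus E[-1].
\]
Its first component is the identity, so we can write it as $1\otimes\id+\varepsilon\otimes\iota_\gamma$. It carries cup product with $\alpha$ to cup product with $a^*\alpha=1\otimes\alpha+\langle\alpha,\gamma\rangle\,\varepsilon\otimes1$. Comparing coefficients of $\varepsilon$ gives $\iota_\gamma\alpha=\langle\alpha,\gamma\rangle-\alpha\iota_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
Let $\alpha_1,\dots,\alpha_{2r}$ be a basis for the image of the chosen section. By Proposition~\ref{prop:pairing} and Lemma~\ref{lem:clifford}, there are $\iota_1,\dots,\iota_{2r}$ of degree $-1$ with
\begin{equation}\label{eq:clifford}
\iota_i\alpha_j+\alpha_j\iota_i=\delta_{ij},\qquad\iota_i\alpha+\alpha\iota_i=0\quad\text{for }\alpha\in W_0H^1(X_b).
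\end{equation}
Since $\alpha_1^2=0$, the element $e=\iota_1\alpha_1$ is idempotent, and $1-e=\alpha_1\iota_1$. Idempotents split in the constructible derived category, so $E=eE\oplus(1-e)E$. The morphism $\alpha_1\colon eE[-1]\to(1-e)E$ is an isomorphism, with inverse $e\iota_1(1-e)$.

For $j\geq2$, the class $\alpha_j$ commutes with $e$. The operators $\alpha_j$ and $e\iota_ie$ with $i,j\geq2$ therefore satisfy the first relation in \eqref{eq:clifford} on $eE$. By induction we obtain a summand $E'$ such that the products $\alpha_{i_1}\cdots\alpha_{i_k}\colon E'[-k]\to E$, for $i_1<\dots<i_k$, add up to an isomorphism.
\end{proof}

\section{The support theorem}\label{sec:support}

Except in \S\ref{subs:example}, we assume that $f$ is locally of class $\fuj$ and that $M=\IC_{\Sb}(L)$ is admissible.

\subsection{Statement of the result}
We use the decomposition theorem in the following form \cite{Sai,Moc}. If $g$ is a proper holomorphic map from a K\"ahler manifold $W$ to a complex space, then $\derR g_*\QQ_W$ is a direct sum of shifted intersection complexes. (For rational coefficients, see \cite[\S5.6]{dCKS}.) This property passes to direct summands.

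Choose a finite covering $\pi\colon S'\to S$ that trivializes $L$. Then $L$ is a summand of a sum of copies of $\pi_*\QQ$. By the Grauert--Remmert theorem, $\pi$ extends to a finite map $X'\to\Sb$ with $X'$ normal.

\begin{lemma}\label{lem:decomposition}
Locally on $B$, the complex $\derR f_*M$ is a direct sum of shifted intersection complexes.
\end{lemma}

\begin{proof}
Let $\Xt\to X_U$ be a K\"ahler resolution. For each component of $X'_U$, choose a component of $X'\times_X\Xt$ that maps onto it, and resolve it. After shrinking $U$, the disjoint union $W$ of these resolutions is projective over $\Xt$ and K\"ahler. Let $\nu\colon W\to X_U$ be the natural map.

Generically on $\Sb\cap X_U$, the sheaf $\nu_*\QQ_W$ contains $\pi_*\QQ$ as a summand. By the decomposition theorem for $\nu$, a shift of $M$ is a summand of a sum of copies of $\derR\nu_*\QQ_W$. Now apply the decomposition theorem to $f\nu$.
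\end{proof}

The decomposition of a perverse sheaf by strict support is unique, so the local decompositions glue. We get a locally finite sum
\[
P_j=\pH^j(\derR f_*M)=\bigoplus_ZP_{j,Z}
\]
on all of $B$, and $Z$ is a support if some $P_{j,Z}$ is nonzero. If $X$ is a K\"ahler manifold and $M=\IC_X$, or if $f$ is algebraic, then $\derR f_*M\cong\bigoplus P_j[-j]$ globally. In general this holds only locally, as the example of a primary Kodaira surface shows.

\begin{theorem}\label{thm:support}
Let $Z$ be a support and $r=\dim Z$. There are local systems $\locC_Z$ and $\locT_Z$ on a dense Zariski-open subset $u\colon Z^\circ\hookrightarrow Z$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $P_{j,Z}=0$ for $|j|>r$.
\item For $b\in Z^\circ$, one has $\dim T_b=r$ and $(\locT_Z)_b=H^1(T_b)$.
\item Cup product induces isomorphisms $\IC_Z\bigl(\locC_Z\otimes\bigwedge^{r+j}\locT_Z\bigr)\cong P_{j,Z}$.
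\item The monodromy of $\locC_Z$ is finite, and $\IC_Z(\locC_Z)=u_*\locC_Z[r]$. The sheaf $u_*\locC_Z$ is a summand of $R^0f_*M$ over any open set on which $\derR f_*M\cong\bigoplus P_j[-j]$.
\end{enumerate}
\end{theorem}

For $M=\IC_X$, the sheaf $R^0f_*M$ is $R^{2n}f_*\QQ_X$, by Lemma~\ref{lem:top} below. As $B$ is normal, the support $B$ already contributes the summand $\QQ_B$. So if all fibers are irreducible, then $B$ is the only support.

\subsection{The \texorpdfstring{$\delta$}{delta}-regularity inequality}
In the presence of a group scheme, the next result is the $\delta$-regularity of Lagrangian fibrations; see \cite[Prop.~8.9]{AF} and \cite[\S\S6.1, 7.3]{dCKS}. We construct the required classes in $H^1(X_b)$ directly from $\sigma$.

\begin{proposition}\label{prop:delta}
Let $Z\subseteq B$ be an irreducible closed analytic subset. Over a dense Zariski-open subset $Z^\circ\subseteq Z$, the spaces $H^1(T_b)$ form a quotient local system $\locT_Z$ of $R^1f_*\QQ_X|_{Z^\circ}$, and $\dim T_b\geq\dim Z$.
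\end{proposition}

\begin{proof}
Let $Y$ be a resolution of $f^{-1}(Z)_{\mathrm{red}}$ by blowing up, and let $g\colon Y\to Z$ be the induced map. Choose a smooth $Z^\circ$ over which $g$ is a submersion and $R^1f_*\QQ_X$ is locally constant. Each $Y_b$ is a compact manifold of class $\fuj$ that maps onto $X_b$. So we may take for $\locT_Z$ the image of $R^1f_*\QQ_X|_{Z^\circ}\to R^1g_*\QQ_Y|_{Z^\circ}$.

It remains to prove the inequality at one point of $Z^\circ$. It is clear for $Z=B$, so assume $Z\neq B$. Working locally, we may assume that $Z=Z^\circ$, and that there is a K\"ahler resolution $\Xt$ on which $\ft^{-1}(Z)_{\mathrm{red}}=\bigcup D_i$ is a divisor with simple normal crossings.

Since $f$ is open, every component of $f^{-1}(Z)$ dominates $Z$. Choose a component $A$ that meets $X_\reg$, and number the $D_i$ so that $\mu(D_1)=A$. For general $b\in Z$, the following two conditions hold:
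\begin{enumerate}[label=(\roman*)]
\item All $D_i$ and all $D_i\cap D_j$ are submersive over $Z$ at every point above $b$.
\item There is a point $y\in D_1$ above $b$ with $\mu(y)\in A_\reg\cap X_\reg$, at which $D_1\to A$ is a submersion.
\end{enumerate}

For $v\in T_bZ$, define a holomorphic $1$-form on the compact K\"ahler manifold $D_{i,b}$ by
\[
\theta_i(v)=(\tilde v\contr\sigmat)|_{D_{i,b}},
\]
where $\tilde v$ is a local lift of $v$ tangent to $D_i$. The lift does not matter, by Lemma~\ref{lem:isotropy}(a). These forms are closed. They agree on $D_{i,b}\cap D_{j,b}$, since there we can choose $\tilde v$ tangent to $D_i\cap D_j$.

Near a point of $\Xt_b$, the primitives of the $\theta_i(v)$ that vanish at this point therefore glue to a continuous function. Such local primitives are unique up to constants. They define a class
\[
\theta(v)\in H^1(\Xt_b,\CC)=H^1(X_b,\CC),
\]
where we have used \eqref{eq:H1}. The pullback of $\theta(v)$ to $D_{i,b}$ is the class of $\theta_i(v)$.

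If $v\neq0$, choose $h\in\shO_{B,b}$ with $dh(v)\neq0$. The flow of $\xi_h$ preserves $A$, so $\xi_h$ is tangent to $A$. By (ii), its value at $\mu(y)$ lifts to a vector $w\in T_yD_1$. This vector is tangent to $D_{1,b}$, and
\[
\theta_1(v)(w)=\sigma(\mu_*\tilde v,\xi_h)=-dh(v)\neq0.
\]
Thus the image of $H^1(X_b,\CC)\to H^1(D_{1,b},\CC)$ contains $\dim Z$ independent classes of type $(1,0)$. This image is a quotient Hodge structure of $H^1(T_b,\CC)$, so $\dim T_b\geq\dim Z$.
\end{proof}

\subsection{Top cohomology of the fibers}
For $\IC_X$ in the algebraic setting, the following lemma is due to Mauri and Migliorini \cite{MM}.

\begin{lemma}\label{lem:top}
One has $R^kf_*M=0$ for $k>0$. On a dense Zariski-open subset of any irreducible $Z\subseteq B$, the sheaf $R^0f_*M$ is a local system with finite monodromy. Moreover, $R^0f_*\IC_X\cong R^{2n}f_*\QQ_X$.
\end{lemma}

\begin{proof}
Write $\dim S=2s$. On a leaf $S_1\subseteq\Sb\setminus S$, the cohomology sheaves of $M$ lie in degrees less than $-\dim S_1$. By Lemma~\ref{lem:isotropy}, the real dimension of $X_b\cap S_1$ is at most $\dim S_1$. Hence $H^k_c(X_b\cap S_1,M)=0$ for $k\geq0$. In the same way, $H_c^k(X_b\cap S,M)=0$ for $k>0$. This proves the vanishing, and shows that
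\begin{equation}\label{eq:surjection}
R^{2s}(f|_S)_!L\to R^0f_*M
\end{equation}
is surjective.

Let $f'\colon X'\to B$ be the map induced by $f$. Its fibers have dimension at most $s$, and they meet $X'\setminus S'$ in dimension at most $s-1$. So the source of \eqref{eq:surjection} is a summand of a sum of copies of $R^{2s}f'_*\QQ$. Generically on $Z$, the monodromy of this last sheaf permutes the $s$-dimensional components of the fiber, and is therefore finite.

For $M=\IC_X$, the map \eqref{eq:surjection} is the morphism $R^{2n}f_*\QQ_X\to R^0f_*\IC_X$ induced by $\QQ_X[2n]\to\IC_X$. Locally over $B$, the complex $\IC_X$ is a summand of $\derR\mu_*\QQ_{\Xt}[2n]$. Hence $\mu^*\colon H^{2n}(X_b)\to H^{2n}(\Xt_b)$ factors through the stalk of this morphism. Now $\mu^*$ is injective, because each component of $X_b$ is the image of one of the $n$-dimensional subvarieties $C_i$ in the proof of Proposition~\ref{prop:pairing}.
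\end{proof}

\subsection{Proof of the Support Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Choose a smooth $Z^\circ$ on which Proposition~\ref{prop:delta} and Lemma~\ref{lem:top} apply, and on which $P_{j,Z}=\locL_j[r]$ for local systems $\locL_j$. By Lemma~\ref{lem:decomposition}, the sheaf $\mathcal H^iP_{j,Z}$ is locally a summand of $R^{i+j}f_*M$. It therefore vanishes for $i+j>0$. Taking $i=-r$ gives $\locL_j=0$ for $j>r$.

A rational representation of a finite group is self-dual, so $M$ is isomorphic to its Verdier dual. Since $f$ is proper, we get $\locL_{-j}\cong\locL_j^\vee$. This proves (a).

Set $\locC_Z=\locL_{-r}$. The spectral sequence $\mathcal H^iP_j\Rightarrow R^{i+j}f_*M$ degenerates, because it does so locally. Thus $\locL_r$ is a subquotient of $R^0f_*M|_{Z^\circ}$ and has finite monodromy. It follows that $\locC_Z\cong\locL_r^\vee\cong\locL_r$. We also have $\mathcal H^iP_{r,Z}=0$ for $i>-r$, so that $P_{r,Z}=u_*\locL_r[r]$. This proves (d).

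Fix $b\in Z^\circ$, put $\rho=\dim T_b$, and consider the nonzero graded vector space
\[
N=\bigoplus_{j=-r}^rN_j,\qquad N_j=(\locL_j)_b.
\]
Near $b$, a morphism $E\to E[k]$ induces morphisms $P_j\to P_{j+k}$, and these respect strict supports. So $H^1(X_b)$ and the operators $\iota_1,\dots,\iota_{2\rho}$ act on $N$, subject to \eqref{eq:clifford}. By the argument for Theorem~\ref{thm:B}(b), $N$ is a free graded module over the exterior algebra on $\alpha_1,\dots,\alpha_{2\rho}$.

A nonzero free module occupies at least $2\rho+1$ degrees, so $\rho\leq r$. Proposition~\ref{prop:delta} gives $\rho\geq r$. This proves (b), and shows that $N$ is freely generated by $N_{-r}$.

We check that every $\alpha\in W_0H^1(X_b)$ acts as zero on $N$. For $c\in N_{-r}$, write $\alpha c=\sum\alpha_jc_j$ with $c_j\in N_{-r}$. The $\iota_i$ annihilate $N_{-r}$ for degree reasons, so \eqref{eq:clifford} gives
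\[
c_i=\iota_i\alpha c=-\alpha\iota_ic=0.
\]
Thus $\alpha$ annihilates $N_{-r}$. It anticommutes with the $\alpha_j$, and so it annihilates $N$.

Cup product is a morphism of local systems $R^1f_*\QQ_X|_{Z^\circ}\otimes\locL_j\to\locL_{j+1}$, and we have just shown that it factors through $\locT_Z\otimes\locL_j$. By iteration we get morphisms $\locC_Z\otimes\bigwedge^{r+j}\locT_Z\to\locL_j$. They are isomorphisms on every stalk, which proves (c).
\end{proof}

\subsection{An example outside class \texorpdfstring{$\fuj$}{C}}\label{subs:example}
The following variant of Blanchard's non-K\"ahler families of tori \cite{Bla} shows that some hypothesis on $f$ is needed, even if the decomposition theorem holds.

\begin{example}\label{ex:counter}
Let $C$ be a curve of genus two, with a basis $\omega_1,\omega_2$ of holomorphic $1$-forms. On the total space of its tangent bundle, $\omega_i$ defines a function $x_i$. For $z\in\CC^2$, consider the closed holomorphic $1$-form
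\[
\lambda_z=z_1\omega_1+z_2\omega_2+\bar z_1\,dx_2-\bar z_2\,dx_1
\]
on this surface. Write $\omega_i=a_i\,dt$ locally, and let $w$ be the fiber coordinate, so that $x_i=a_iw$. Along the zero section,
\[
\lambda_z=(z_1a_1+z_2a_2)\,dt+(\bar z_1a_2-\bar z_2a_1)\,dw.
\]
This is nonzero for $z\neq0$, because $|a_1|^2+|a_2|^2>0$. On a neighborhood $B'$ of the zero section, the forms $\lambda_z$ with $z\in\ZZ[\sqrt{-1}]^2$ therefore give a lattice in every cotangent space. Since they are closed, the quotient $X$ of $T^*B'$ by this lattice is a holomorphic symplectic fourfold. It is homeomorphic to $B'\times(S^1)^4$ over $B'$.

The zero section has negative normal bundle, so it can be contracted to a point $o$ of a normal surface $B$. The composition $f\colon X\to B$ is a Lagrangian fibration, and
\[
\derR f_*\QQ_X[4]\cong\bigoplus_{j=-2}^2(\IC_B\oplus\QQ_o)\otimes H^{j+2}\bigl((S^1)^4\bigr)[-j].
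\]
The point $o$ is a support of dimension zero with $P_{2,\{o\}}\neq0$. Thus Theorem~\ref{thm:support}(a) fails.
\end{example}

This fibration is not equidimensional. We do not know whether some form of the support theorem holds for all equidimensional Lagrangian fibrations.

\section{The characteristic variety}\label{sec:char}

In this chapter, $X$ is K\"ahler and $B$ is a closed subspace of a complex manifold $V$. For $b\in B$ and $\beta\in T_b^*V$, choose a function $h$ with $dh(b)=\beta$. The values of $\xi_h$ along $X_b$ depend only on $\beta$, and we set
\[
Z_f=\bigl\{(b,\beta)\in T^*V\bigm|b\in B\text{ and $\xi_h$ vanishes at some point of $X_b$}\bigr\}.
\]
This set is closed because $f$ is proper. The field $\xi_h$ vanishes at $x$ exactly when $x$ is a critical point of $h\circ f$ on the leaf through $x$. So for $X$ and $B=V$ smooth, $Z_f$ is the set of singular cotangent vectors of \cite[\S6.1]{dCKS}.

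For a leaf $S$, let $Q_S$ be the summand of $\pH^0(\derR f_*\IC_{\Sb})$ with strict support $f(\Sb)$.

\begin{theorem}\label{thm:char}
The fiber of $Z_f$ over any $b\in B$ is a linear subspace of $T_b^*V$ of codimension $\dim T_b$, and
\[
Z_f=\bigcup_S\Ch(\derR f_*\IC_{\Sb})=\bigcup_S\Ch(Q_S).
\]
In particular, if $X$ is smooth, then $Z_f=\Ch(\derR f_*\QQ_X)=\Ch\bigl(\IC_B(R^nf_*\QQ_X|_{B^\circ})\bigr)$.
\end{theorem}

We prove the two assertions in turn.

\subsection{Zeros of vertical vector fields}
For $X$ and $B$ smooth, the first assertion is proved in \cite[\S6.1]{dCKS} using the family of groups. We use the K\"ahler form instead.

The K\"ahler form $\omega$ on $X$ has local potentials $\varphi_i$ whose differences are real parts of holomorphic functions. The cocycle $\xi_h(\varphi_i-\varphi_j)$ is holomorphic. It defines a class in $H^1(X_{b,\mathrm{red}},\shO)$ that depends linearly on $\beta$. Pulling back to a simplicial resolution maps this group functorially to $H^1(X_b,\CC)/F^1$. Dividing by the image of $W_0$, we obtain a linear map
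\[
\kappa\colon T_b^*V\to H^{0,1}(T_b).
\]

\begin{lemma}
The map $\kappa$ is surjective, and its kernel is the fiber of $Z_f$ over $b$.
\end{lemma}

\begin{proof}
Call a closed analytic subset of $X_b$ invariant if it is preserved by the flows of all vertical vector fields defined near $X_b$. A nonempty invariant subset contains a connected invariant compact manifold $Y$, as one sees by passing to singular loci repeatedly.

Such a $Y$ contains an orbit of $\Lambda_\RR/\Lambda$. By Proposition~\ref{prop:pairing}, the map $H^1(T_b)\to H^1(Y)$ is injective. Up to a nonzero constant, it takes $\kappa(\beta)$ to the Dolbeault class of $\xi_h|_Y\contr\omega|_Y$. On a compact K\"ahler manifold, this class vanishes if and only if the vector field has a zero \cite[Thm.~1]{LS}.

If $\kappa(\beta)=0$, then $\xi_h$ therefore has a zero on $Y$. Conversely, the zero locus of $\xi_h$ in $X_b$ is invariant, because vertical vector fields commute. If it is nonempty, we choose $Y$ inside it and get $\kappa(\beta)=0$. This identifies the kernel.

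Now let $\gamma\in\Lambda_\RR$. The closed form $\xi_\gamma\contr\sigma$ extends to $\Xt$. Since $R^1\mu_*\CC=0$, it has holomorphic primitives locally on $X_U$. These are locally constant on $X_b$: the regular part of $X_b\cap X_\reg$ is dense in $X_b$ and isotropic, and $\xi_\gamma$ is tangent to it. The primitives that vanish on $X_b$ thus glue to a function near $X_b$, which comes from a germ $h_\gamma\in\shO_{B,b}$. So $\xi_\gamma=\xi_{h_\gamma}$.

Extend the $h_\gamma$ to $V$, linearly in $\gamma$. If $\kappa(dh_\gamma(b))=0$, then $\xi_\gamma$ has a zero on $X_b$. In that case $\gamma$ lies in the Lie algebra of a subtorus of $\Lambda_\RR/\Lambda$ with a fixed point, so it pairs to zero with $H^1(X_b)$. By Proposition~\ref{prop:pairing}, the map $\gamma\mapsto\kappa(dh_\gamma(b))$ has real rank at least $2\dim T_b$. Hence $\kappa$ is surjective.
\end{proof}

\subsection{The lowest piece of the Hodge filtration}
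The vanishing cycles of $\IC_{\Sb}$ with respect to $h\circ f$ are zero wherever $h\circ f$ is submersive on the leaves. Vanishing cycles commute with proper direct images, and they detect the characteristic variety \cite[Prop.~8.6.4]{KS}. Therefore
\[
\Ch(Q_S)\subseteq\Ch(\derR f_*\IC_{\Sb})\subseteq Z_f.
\]
The next lemma gives the opposite inclusion and completes the proof of Theorem~\ref{thm:char}. Its use of the lowest Hodge piece is borrowed from Popa and Schnell \cite{PS}. The graded modules that appear were studied for Lagrangian fibrations in \cite{Sch}.

\begin{lemma}
If $\xi_h$ vanishes at $x\in X_b\cap S$, then $(b,\beta)\in\Ch(Q_S)$.
\end{lemma}

\begin{proof}
Write $\dim S=2s$, and shrink $V$ around $b$. Let $W$ be a K\"ahler resolution of the component of $\Sb$ through $x$ that is an isomorphism over $S$, and let $g\colon W\to V$ be the induced map. Its image $Z$ has dimension $s$, by \eqref{eq:rank} and Lemma~\ref{lem:isotropy}. By \eqref{eq:rank}, smaller leaves do not dominate $Z$. So the part of $\pH^0(\derR g_*\QQ_W[2s])$ with strict support $Z$ is a summand of $Q_S$.

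Let $(\mathscr P,F)$ be the filtered right $\mathscr D_V$-module underlying $\pH^0(\derR g_*\QQ_W[2s])$. By \cite{Sai}, the filtered direct image of $\omega_W$ is strict, and $(\mathscr P,F)$ decomposes by strict support. Laumon's formula \cite{Lau} then identifies $\gr^F\mathscr P$ with $R^0g_*$ of the complex
\[
C^\bullet=\bigl[\,\cdots\to\Omega_W^{2s-1}\otimes g^*\Sym\shT_V\to\Omega_W^{2s}\otimes g^*\Sym\shT_V\bigr].
\]
The last term is in degree $0$, and in local coordinates the differential is $\sum_i(dg_i\wedge-)\otimes\partial_i$.

The lowest graded piece of $\gr^F\mathscr P$ is $g_*\omega_W$. It is torsion-free on $Z$, so it lies in the summand $\gr^F\mathscr P_Z$ with strict support $Z$. It contains the section $\sigma_S^s$, which generates $\omega_W$ near $x$.

Define a morphism from $C^0$ to the skyscraper sheaf $\CC_x$ by
\[
a\,\sigma_S^s\otimes p\longmapsto a(x)\,p(b,\beta),
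\]
where $a\in\shO_W$, and $p\in\Sym\shT_V$ is viewed as a function on $T^*V$. It annihilates the image of the differential, because $g^*\beta$ vanishes at $x$. It therefore induces a $\Sym\shT_V$-linear map from $\gr^F\mathscr P_Z$ to the residue field of the point $(b,\beta)$. This map sends $\sigma_S^s$ to $1$. Hence $(b,\beta)$ lies in the support of $\gr^F\mathscr P_Z$, which is the characteristic variety of $\mathscr P_Z$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:D}}
By Theorem~\ref{thm:char}, $Z_f$ is a locally finite union of characteristic varieties of constructible complexes. Its fiber over a general point $b\in Z$ is therefore contained in the conormal space to $Z$. The fiber has codimension $\dim T_b$ in $T_b^*V$, and the conormal space has codimension $\dim Z$. So $\dim T_b=\dim Z$ for general $b$ if and only if $Z_f$ contains the conormal variety of $Z$.

The conormal variety is irreducible of dimension $\dim V$. It is thus contained in $Z_f$ if and only if it is a component of one of the varieties $\Ch(\derR f_*\IC_{\Sb})$.\qed

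\end{document}
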